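\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Pb}{\mathbf{P}^1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\trace}{\operatorname{trace}}

\title[Zeta functions of tame rational maps]{Rationality of the zeta function for tame non-archimedean rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the completed algebraic closure of a discretely valued field, for instance $\mathbb{C}_p$ or the completed field of Puiseux series. We prove that the Artin-Mazur zeta function of the repelling cycles is rational for every tame rational map over $K$. Nothing is assumed about the critical orbits or about compactness of the Julia set. The non-repelling periodic points have a weak Perron number as their growth rate, and in residue characteristic $0$ every weak Perron number occurs. It follows that, in any meromorphic degeneration of complex rational maps, the periodic points with bounded multiplier are counted by a linear recurrence. Over fields with real value group, we show that the zeta function and the growth rate can both be transcendental.
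\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A rational map of degree $d\ge2$ has $d^n+1$ points of period $n$, counted with multiplicity. This paper determines how many of them are repelling when the ground field is non-archimedean and the map is tame.

Over $\mathbb{C}$, all but finitely many cycles are repelling, and the Artin-Mazur zeta function \cite{AM} is rational by a theorem of Hinkkanen \cite{Hinkkanen}. Over an algebraically closed non-archimedean field of characteristic $0$, the zeta function of \emph{all} cycles is again rational \cite{Lee}. It says little about the Julia set, however, because the non-repelling cycles may now be exponentially numerous.

Throughout, $K$ is an algebraically closed field, complete for a nontrivial non-archimedean absolute value, with residue characteristic $p\ge0$. Let $\phi\in K(z)$ have degree $d\ge 2$. We write $N_n$ for the number of repelling fixed points of $\phi^{\circ n}$ in $\PP(K)$. Then $M_n:=d^n+1-N_n$ counts the non-repelling ones with multiplicity. Our objects of study are
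$$\zeta_\phi(K,t):=\exp\Big(\sum_{n\ge1}N_n\frac{t^n}{n}\Big)\qquad\text{and}\qquad \lambda(\phi):=\limsup_{n\to\infty}M_n^{1/n}.$$
The map $\phi$ is \emph{tame} if its critical set $\Crit(\phi)\subset\PP(K)$ is finite and every point of local degree at least $2$ in the Berkovich line lies in the convex hull of $\Crit(\phi)$. If $p=0$ or $p>d$, then every map of degree $d$ is tame \cite{Faber}.

Hsia, Nie and Wu \cite{HNW1} proved in characteristic $0$ that the zeta function is rational when $\phi$ is subhyperbolic and its classical Julia set is compact. In \cite{HNW2} they removed both hypotheses for polynomials when $p=0$ or $p>d$. In that case $\zeta_\phi(K,t)=\prod_j(1-\delta_jt^{a_j})/(1-dt)$, with one factor for each of the finitely many repelling cycles of type II. A rational map can have infinitely many such cycles. For tame rational maps, Favre and Rivera-Letelier \cite{FRL2} obtained the asymptotic alternative that either $N_n=0$ for all $n$, or $N_n\sim d^n$.

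Our first result covers all tame rational maps. We say that $K$ is \emph{of discrete type} if it is the completion of an algebraic closure of a discretely valued field. The main examples are $\mathbb{C}_p$ and the completion $\mathbb{L}$ of the field of complex Puiseux series.

\begin{theorem}\label{thm:rational}
Let $K$ be of discrete type, and let $\phi\in K(z)$ be tame of degree at least $2$. Then $\zeta_\phi(K,t)=P(t)/Q(t)$, where $P\in\mathbb{Z}[t]$ and $Q$ is a finite product of binomials $1-mt^\ell$ with $m\in\mathbb{Z}$.
\end{theorem}

Thus the zeta function is rational for every map over $\mathbb{L}$, and for every map over $\mathbb{C}_p$ of degree less than $p$. The Julia set may be non-compact and may contain recurrent critical points. The coefficients need not lie in a discretely valued subfield. An explicit formula is given in \eqref{eq:zeta}. Note that \cite{HNW1} also treats wild maps and fields that are not algebraically closed, which we do not.

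Recall that a \emph{weak Perron number} is a real algebraic integer $\lambda\ge1$ all of whose conjugates have modulus at most $\lambda$. Thurston \cite{Thurston} showed that their logarithms are exactly the entropies of postcritically finite interval maps, and \cite{HNW1} gives a non-archimedean version. The same numbers govern the non-repelling cycles, with no finiteness condition on the critical orbits.

\begin{theorem}\label{thm:perron}
Let $K$ be of discrete type. For every tame $\phi\in K(z)$ of degree at least $2$, the growth rate $\lambda(\phi)$ is a weak Perron number. Conversely, every weak Perron number $\lambda$ is the growth rate of a tame map over $K$, provided that $p=0$ or that $p$ is large in terms of $\lambda$.
\end{theorem}

For the polynomials of \cite{HNW2}, only roots of integers occur. Taking $K=\mathbb{L}$ gives a statement in complex dynamics, which sharpens the asymptotic results of \cite{Favre,FRL2} on the blow-up of multipliers.

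\begin{corollary}\label{cor:complex}
Let $(f_s)_{0<|s|<1}$ be a holomorphic family of complex rational maps of degree $d\ge2$ whose coefficients are meromorphic at $s=0$. Let $B_n$ be the number of branches of fixed points of $f_s^{\circ n}$, counted with multiplicity, whose multiplier stays bounded as $s\to0$. Then $\sum B_nt^n$ is a rational function. The values of $\limsup B_n^{1/n}$, over all such families, are exactly the weak Perron numbers.
\end{corollary}

Neither hypothesis of Theorem \ref{thm:rational} can be dropped. The wild polynomial $(z^4+2z^3)/3$ over $\mathbb{C}_3$ has a non-rational zeta function \cite[Appendix A]{HNW2}. The next result shows that the field also matters, which is not the case for the polynomials above.

\begin{theorem}\label{thm:real}
Suppose that $|K^\times|=\mathbb{R}_{>0}$ and that $p=0$ or $p>20$. Then there are maps $\phi\in K(z)$ of degree $20$, with all critical points in the Fatou set, for which both $\zeta_\phi(K,t)$ and $\lambda(\phi)$ are transcendental.
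\end{theorem}

The proof of Theorem \ref{thm:rational} has three steps. First, an index formula expresses $N_n$ through the attracting cycles and the repelling cycles of type II. It builds on a count of Bottiglione \cite{Bottiglione}; see also Faber and Patra \cite{FP}. Second, over any $K$, the repelling cycles of type II stay a bounded distance from the Gauss point. Here we adapt an idea from interval dynamics (see, e.g., \cite{SV}): the pullbacks along a first entry are disjoint, and so have bounded total degree. Third, on a bounded region we may approximate $\phi$ by a map over a discretely valued field, whose tree then supplies a finite Markov partition. Earlier finiteness results for non-classical Julia points are due to Trucco \cite{Trucco} for polynomials, to Kiwi \cite{Kiwi} for quadratic maps, and to DeMarco and Faber \cite{DF} for individual type II orbits.

\smallskip
\noindent\textbf{Outline.}
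In \S\ref{sec:pre}, we recall the Berkovich line and prove the index formula. In \S\ref{sec:zeta}, we construct the Markov partition and prove Theorem \ref{thm:rational}. Theorem \ref{thm:perron} and Corollary \ref{cor:complex} are proved in \S\ref{sec:growth}. In \S\ref{sec:example}, we compute the zeta functions of an explicit family and deduce Theorem \ref{thm:real}.

\section{Preliminaries}\label{sec:pre}

In this section, $g\in K(z)$ is any rational map of degree $d\ge2$, tame or not.

\subsection{The Berkovich line}\label{sec:berk}

Let $\Pb$ be the Berkovich projective line, $o$ its Gauss point, and $\rho$ the path metric on $\HH:=\Pb\setminus\PP(K)$. A \emph{direction} at $x$ is a component of $\Pb\setminus\{x\}$. An \emph{open disk} is a direction at a point of type II or III, and a \emph{closed disk} is the complement of an open disk. Two open disks that omit a common point are nested or disjoint. If $U\subsetneq V$ are open disks, then $\partial U\in V$. A \emph{finite tree} is the convex hull of a finite subset of $\HH$.

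We use the following standard facts; see \cite{BR,Benedetto}.

\begin{enumerate}
\item[(B1)] Let $u$ be a direction at $x\in\HH$. Then $g$ maps an initial segment of $u$ affinely, with an integer slope $m(u)\ge1$, into a direction $g_*u$ at $g(x)$. For every direction $w$ at $g(x)$ we have $\sum_{g_*u=w}m(u)=\deg_xg$. Every point has $d$ preimages, counted with local degree. At a point of type II, $g_*$ is the reduction of $g$, a rational map of degree $\deg_xg$ with local multiplicities $m(u)$.

\item[(B2)] The image of an open disk $u$ is either $\Pb$ or the disk $g_*u$. In the second case, $g:u\to g_*u$ has degree $m(u)$ and sends disks to disks. The components of the preimage of a subdisk are then disks mapping onto it, and each arc $[\partial u,y]$ with $y\in u$ is mapped homeomorphically onto $[g(\partial u),g(y)]$. If $m(u)=1$, then $g$ is a $\rho$-isometry on $u$.

\item[(B3)] A finite tree with type II endpoints can be cut at finitely many type II points into segments on which $g$ is injective and affine.

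\item[(B4)] Let $U$ and $g(U)$ be open disks. If $g(U)\supsetneq U$, then $U$ contains a classical fixed point. If $g(U)\subsetneq U$, or if $g(U)=U$ with degree at least $2$, then $U$ contains an attracting fixed point. If $g(U)\subseteq U$, an attracting fixed point in $U$ attracts all of $U$. A closed disk mapped onto itself with degree at least $2$ contains a classical fixed point.

\item[(B5)] The Berkovich Julia set is completely invariant. An open set whose iterates omit a nonempty open set lies in the Fatou set. A fixed point $x\in\HH$ of $g^{\circ n}$ with $\deg_xg^{\circ n}\ge2$ is called \emph{repelling}. It is of type II and lies in the Julia set.
\end{enumerate}

Tameness has the following consequences, since a direction with $m(u)\ge2$ begins with a segment of points of local degree at least $2$.

\begin{enumerate}
\item[(T)] If $g$ is tame, then each point of $\HH$ has only finitely many directions with $m(u)\ge2$. An open disk that contains no critical point, and whose image is a disk, is mapped bijectively and isometrically.
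\end{enumerate}

\subsection{An index formula}\label{sec:index}

Let $\mathcal{R}(g)$ be the set of repelling fixed points of $g$ in $\HH$. A direction $u$ at a fixed point $x\in\HH$ is \emph{critically fixed} if $g_*u=u$ and $m(u)\ge2$. Let $c_x(g)$ be the number of such directions. Write $N(g)$ and $a(g)$ for the numbers of repelling and of attracting fixed points in $\PP(K)$.

\begin{proposition}\label{prop:index}
The set $\mathcal{R}(g)$ is finite, and
$$N(g)=d-1+a(g)-\sum_{x\in\mathcal{R}(g)}\big(\deg_xg-1+c_x(g)\big).$$
\end{proposition}

The function $\tau$ and the identity \eqref{eq:first} below are due to Bottiglione \cite{Bottiglione}. We include a direct proof.

\begin{proof}
Around each classical fixed point $z$ choose a small open disk $D_z$. We require that their closures be pairwise disjoint and avoid $\{o\}\cup g^{-1}(o)$, that $g(D_z)\subsetneq D_z$ if $z$ is attracting, and that $g$ be injective on $D_z$ otherwise. Let $X$ be the convex hull of $o$, $g^{-1}(o)$ and the points $\partial D_z$.

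Let $W$ be a component of $\Pb\setminus X$. Then $g(W)$ is an open disk omitting $o$, and $W$ contains a classical fixed point only if it is one of the $D_z$. Hence (B4) gives the following.
\begin{enumerate}
\item[(i)] $\partial W\in g(W)$ if and only if $W=D_z$ with $z$ repelling.
\item[(ii)] $g(\partial W)\in W$ if and only if $W=D_z$ with $z$ attracting.
\item[(iii)] $W$ is not a critically fixed direction.
\end{enumerate}
Moreover, $\mathcal{R}(g)\subset X$. Indeed, a point of $\mathcal{R}(g)\cap W$ would bound a closed disk in $W$ that is mapped onto itself with degree at least $2$. Then $W=D_z$ for some $z$, and on $D_z$ the map $g$ either is injective or has no fixed point in $\HH$.

By (B3), we can subdivide $X$ so that $o$ and all $\partial D_z$ are vertices, and each open edge either is fixed pointwise or contains no fixed point. At an interior point of a fixed edge, the direction of $o$ is its own unique preimage and has slope $1$. The local degree there is therefore $1$, and so $\mathcal{R}(g)$ consists of vertices. Let $V$ and $E=V-1$ be the numbers of vertices and edges, and let $V_f$ and $E_f$ be the numbers of fixed ones.

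For a direction $u$ at $x$, let $\tau(u)$ be the number of preimages of $x$ lying in $u$, counted with multiplicity. The sum of $\tau$ over the directions at $x$ is $d-\deg_xg$ if $x$ is fixed, and $d$ otherwise. By (i), on the components of $\Pb\setminus X$ the function $\tau$ equals $1$ at the repelling disks $D_z$ and vanishes elsewhere.

Consider an edge $[x,y]$. For $q$ on it, let $\tau^+(q)$ and $\tau^-(q)$ be the values of $\tau$ on the directions at $q$ toward $y$ and toward $x$. On the open edge, $\tau^++\tau^-$ equals $d-1$ if the edge is fixed, and $d$ if not.

We claim that $\tau^+(q')=\tau^+(q)$ when $q\in[x,y)$ and $q'\in(q,y)$ is close to $q$. By (B1), the preimages of $q'$ are the ends of the lifts of $[q,q']$, and each lift has length at most $\rho(q,q')$. A lift that starts at $q$ itself thus cannot end beyond $q'$. A lift that starts at another preimage of $q$ ends beyond $q'$ exactly when that preimage lies in the direction of $y$. This proves the claim.

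The symmetric claim holds for $\tau^-$. Since $\tau^++\tau^-$ is constant, $\tau^+$ is constant on $[x,y)$ and $\tau^-$ is constant on $(x,y]$. Summing $\tau$ over all directions at all vertices now gives
$$N(g)+dE-E_f=dV-\sum_{\text{fixed vertices }x}\deg_xg,$$
that is,
\begin{equation}\label{eq:first}
N(g)=d-(V_f-E_f)-\sum_{x\in\mathcal{R}(g)}(\deg_xg-1).
\end{equation}

It remains to compute $V_f-E_f$. Let $q$ be interior to a non-fixed edge. By (ii), $g(q)$ lies in one of the two directions at $q$ along the edge, and by continuity this orients the edge. An edge is oriented away from its endpoint $x$ exactly when its direction $u$ at $x$ contains $g(x)$, or when $x$ is fixed and $u$ is critically fixed. Counting the non-fixed edges by their initial vertices, and using (ii) and (iii), we find
$$E-E_f=\big(V-V_f-a(g)\big)+\sum_{x\in\mathcal{R}(g)}c_x(g).$$
Hence $V_f-E_f=1-a(g)+\sum_x c_x(g)$. Substituting this in \eqref{eq:first} completes the proof.
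\end{proof}

\section{Rationality of the zeta function}\label{sec:zeta}

In this section, $\phi$ is tame of degree $d\ge2$. The field $K$ is arbitrary until \S\ref{sec:markov}.

\subsection{Pullbacks of disks}\label{sec:pullback}

Put
$$T_0:=\Hull\big(\{o\}\cup\phi^{-1}(o)\big),\qquad \Omega:=\Pb\setminus T_0,\qquad \Gamma:=T_0\cup\phi(T_0).$$
Both $T_0$ and $\phi(T_0)$ contain $o$, so $\Gamma$ is a finite tree. We call its endpoints \emph{tips}. An open disk contained in $\Omega$ is called \emph{small}. The image of a small disk is an open disk omitting $o$. A small disk that meets $\Gamma$ contains a tip, as one sees by following $\Gamma$ away from $o$.

\begin{lemma}\label{lem:pullback}
Let $V$ be a small disk containing no tip, and let $x\in\Omega$ satisfy $\phi(x)\in V$. Then there is a small disk $U\ni x$ with $\phi(U)=V$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $\Omega$ containing $x$. The disks $\phi(W)$ and $V$ meet and omit $o$, so they are nested. The boundary point $\phi(\partial W)$ of $\phi(W)$ lies in $\Gamma$, hence not in $V$. Thus $V\subseteq\phi(W)$, and (B2) applies.
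\end{proof}

The next lemma follows from \cite{BIJL} when $p=0$ or $p>d$.

\begin{lemma}\label{lem:attracting}
The map $\phi$ has finitely many attracting cycles.
\end{lemma}

\begin{proof}
Let $(z_j)_{j\in\mathbb{Z}/\ell}$ be an attracting cycle. Let $U_j$ be the union of the small disks around $z_j$ all of whose iterates are small. Then $U_j$ is itself such a disk, and $\phi(U_j)\subseteq U_{j+1}$. By (B4), each $U_j$ lies in the basin of the cycle.

Suppose that no $U_j$ contains a tip or a critical point. Lemma \ref{lem:pullback} and the maximality of $U_j$ give $\phi(U_j)=U_{j+1}$, and these maps are bijective by (T). Then $\phi^{\circ\ell}$ is an automorphism of $U_0$, so $z_0$ is indifferent, a contradiction. Hence the basin contains a tip or a critical point, and there are only finitely many of these.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $Y\subseteq\Pb$ be closed and connected. Suppose that each component of $\Pb\setminus Y$ is an open disk whose image is a disk not containing $Y$. Then only finitely many repelling cycles in $\HH$ are disjoint from $Y$.
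\end{lemma}

\begin{proof}
For $x$ in such a cycle, let $B(x)$ be the complement of the direction at $x$ that contains $Y$. Its image is a closed disk with boundary $\phi(x)$. The complement of this image is a direction at $\phi(x)$ that meets $Y$, and hence contains $Y$. Thus $\phi(B(x))=B(\phi(x))$, and $B(x)\setminus\{x\}$ lies in the Fatou set by (B5). It follows that the disks $B(x)$, for all points $x$ of all such cycles, are never nested, so they are pairwise disjoint.

Each cycle has a point $x$ with $\deg_x\phi\ge2$. This point lies in $\Hull(\Crit(\phi))$, so $B(x)$ contains a critical point. There are therefore at most $\#\Crit(\phi)$ such cycles.
\end{proof}

\subsection{Bounded depth}\label{sec:depth}

The following estimate takes the place of any hypothesis on the critical orbits.

\begin{proposition}\label{prop:depth}
The repelling periodic points of $\phi$ in $\HH$ form a $\rho$-bounded set.
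\end{proposition}

\begin{proof}
By Lemma \ref{lem:avoid} with $Y=T_0$, we need only consider cycles that meet $T_0$. Let $x\in\Omega$ belong to such a cycle, and let $x_0$ be the point of $T_0$ nearest to $x$. We shall prove that
\begin{equation}\label{eq:depth}
\rho(x_0,x)\le\Delta\cdot\operatorname{length}(\Gamma),\qquad\text{where }\Delta:=d^{2d-2}.
\end{equation}

For $q\in[x_0,x)$, let $V_q$ be the direction at $q$ containing $x$. It is a small disk. Say that a tip $y$ \emph{reaches $V_q$ at time $k$} if $y,\phi(y),\dots,\phi^{\circ k}(y)$ all lie in $\Omega$ and $\phi^{\circ k}(y)\in V_q$. Let $k(q)$ be the least time at which some tip reaches $V_q$.

\smallskip
\emph{Step 1: $k(q)$ is at most the period of $x$.}
Follow the cycle backward from $x$, stopping at the first point whose predecessor lies in $T_0$. That point belongs to $\Gamma$. By Lemma \ref{lem:pullback}, we can pull $V_q$ back along this orbit through small disks until we obtain one that contains a tip. This happens at the latest at the stopping point, and the tip found reaches $V_q$.

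\smallskip
\emph{Step 2: the first arrival has degree at most $\Delta$.}
Let $y$ reach $V_q$ at time $k=k(q)$. Starting from $U_k=V_q$, we pull back along the orbit of $y$ to obtain small disks
$$U_i\ni\phi^{\circ i}(y),\qquad \phi(U_i)=U_{i+1}\qquad(0\le i<k).$$
Lemma \ref{lem:pullback} applies at each stage, because a tip in $U_i$ with $i\ge1$ would reach $V_q$ at time $k-i<k$.

The disks $U_0,\dots,U_k$ are pairwise disjoint. Indeed, let $i<j$. If $U_j\subseteq U_i$, then $U_i$ lies in the Fatou set by (B5), although it contains a preimage of the Julia point $x$. If $U_i\subseteq U_j$, then $y$ reaches $V_q$ at time $i+k-j<k$.

Consequently at most $2d-2$ of these disks contain a critical point. By (T), the map $\phi^{\circ k}:U_0\to V_q$ has degree at most $\Delta$.

\smallskip
\emph{Step 3: comparison of lengths.}
The function $k(q)$ is nondecreasing as $q$ moves toward $x$. Its level sets thus cut $[x_0,x)$ into finitely many intervals $I_k$. As $q$ moves toward $x$ within $I_k$, the set of tips reaching $V_q$ at time $k$ is finite, nonempty and decreasing. So one tip $y_k$ serves for all $q\in I_k$.

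Let $U(q)$ be the disk $U_0$ of Step 2 for this tip, and put $\sigma(q):=\partial U(q)\in[o,y_k)\subseteq\Gamma$. By (B2), $\sigma(I_k)$ is an interval that $\phi^{\circ k}$ maps homeomorphically onto $I_k$. By Step 2 the slopes are at most $\Delta$, so
$$\operatorname{length}(I_k)\le\Delta\cdot\operatorname{length}(\sigma(I_k)).$$

Suppose that $\sigma(q)=\sigma(q')$ with $q\in I_k$, $q'\in I_{k'}$ and $k<k'$, and that this point is neither $o$ nor a branch point of $\Gamma$. Only one direction at this point meets $\Gamma$ and omits $o$, so $U(q)=U(q')$. Then
$$\phi^{\circ(k'-k)}(V_q)=V_{q'}\subseteq V_q,$$
which is impossible because $V_q$ contains the Julia point $x$. Hence the intervals $\sigma(I_k)$ overlap in at most finitely many points. Summing over $k$ gives \eqref{eq:depth}.
\end{proof}

\subsection{A finite Markov partition}\label{sec:markov}

From now on, $K$ is the completed algebraic closure of a discretely valued field $K_0$. By Proposition \ref{prop:depth}, we can choose $R\in\log|K^\times|$ such that $T_0$ and all repelling periodic points in $\HH$ lie at distance less than $R$ from $o$. Put
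$$\mathcal{B}:=\{x\in\HH:\rho(o,x)\le R\},\qquad T:=\mathcal{B}\cap\Hull\big(T_0\cup\Crit(\phi)\big).$$
Then $T$ is a finite tree with type II endpoints. Every repelling cycle in $\HH$ has a point of local degree at least $2$, so it meets $T$. Fix a subdivision of $T$ as in (B3).

Since $\phi$ is $d$-Lipschitz for $\rho$, the set $\phi(\mathcal{B})$ lies within some distance $R'$ of $o$. Choose a map $\phi_0$ whose coefficients are algebraic over $K_0$ and so close to those of $\phi$ that the chordal distance between $\phi(a)$ and $\phi_0(a)$ is less than $e^{-R'}$ for all $a\in\PP(K)$. The arcs $[o,\phi(a))$ and $[o,\phi_0(a))$ then agree up to distance $R'$ from $o$.

For a finite extension $L$ of $K_0$, write $\log|L^\times|=\delta\mathbb{Z}$ with $\delta>0$, and let
$$\mathcal{T}:=\bigcup_{a\in\PP(L)}[o,a).$$
The \emph{vertices} of $\mathcal{T}$ are its points whose distance from $o$ lies in $\delta\mathbb{Z}$. They include all branch points, and they cut $\mathcal{T}$ into closed \emph{edges} of length $\delta$, which we orient away from $o$. Any given type II point is a vertex once $L$ is large enough. We fix $L$ so that $\phi_0\in L(z)$, $R\in\delta\mathbb{Z}$, and the endpoints and subdivision points of $T$, together with their images, are vertices. In particular, $T$ is a union of edges.

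\begin{lemma}\label{lem:edge}
Let $e\subset\mathcal{B}$ be an edge. Then $\phi$ maps $e$ injectively and affinely, with an integer slope $m_e\ge1$, onto a union of $m_e$ edges. If $e\not\subset T$, then $m_e=1$.

Moreover, let $x$ be interior to $e$, with $\phi(x)\ne o$. Then $\deg_x\phi=m_e$, and the directions at $x$ not along $e$ have slope $1$ and are sent to directions not along $\phi(e)$.
\end{lemma}

\begin{proof}
We first note that a component $W$ of $\Pb\setminus T$ with $\rho(o,\partial W)<R$ is a small disk without critical points. By (T), it is mapped isometrically onto a disk omitting $o$.

Suppose that $e\not\subset T$. The interior of $e$ lies in such a component $W$, the point $\partial W$ is a vertex, and $e\subset[\partial W,a)$ for some $a\in\PP(L)$. Thus $\phi(e)\subset[\phi(\partial W),\phi(a))\subseteq[o,\phi(a))$. Since $\phi(e)$ lies within distance $R'$ of $o$, it lies on $[o,\phi_0(a))\subset\mathcal{T}$. Now $\phi$ has integer slopes on $T$ and sends the subdivision points to vertices, so $\phi(\partial W)$ is a vertex. As $\phi$ is an isometry on $W$, the segment $\phi(e)$ is an edge, and all the assertions follow.

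Suppose that $e\subset T$. The first assertion holds by the choice of $L$. The directions at $x$ not along $e$ are components $W$ as above, so they have slope $1$ and none of them is sent to the direction of $o$. The direction of $o$ at $\phi(x)$ therefore has a single preimage, which is along $e$. By (B1), $\deg_x\phi=m_e$. Each direction along $\phi(e)$ already has a preimage of slope $m_e$ along $e$, so it has no other.
\end{proof}

By Lemma \ref{lem:edge}, every repelling cycle in $\HH$ lies in $\mathcal{T}$, and it either consists of vertices or contains no vertex. We speak of \emph{vertex cycles} and \emph{edge cycles} accordingly. There are finitely many vertex cycles, since each contains a vertex of $T$. Let $\mathcal{E}$ be the set of edges that meet an edge cycle.

\begin{lemma}\label{lem:finite}
The set $\mathcal{E}$ is finite.
\end{lemma}

\begin{proof}
Each excursion of an edge cycle outside $T$ begins in one of the finitely many edges $e$ of $\phi(T)$, and ends by returning to $T$. During the excursion, each edge visited is mapped onto a single edge. So the finite sequence of edges visited is determined by $e$.
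\end{proof}

For $e,e'\in\mathcal{E}$, write $e\to e'$ if $e'\subseteq\phi(e)$. In that case set $A_{ee'}:=m_e$, and set $S_{ee'}:=1$ or $-1$ according as $\phi$ preserves or reverses orientation over $e'$. The other entries of the matrices $A$ and $S$ are $0$.

For a closed path $\gamma=(e_0\to e_1\to\dots\to e_n=e_0)$, let $m_\gamma$ and $\varepsilon_\gamma$ be the products of the entries of $A$ and of $S$ along $\gamma$. The points of $e_0$ that follow $\gamma$ form a segment, which $\phi^{\circ n}$ maps affinely onto $e_0$ with slope $m_\gamma$. If $m_\gamma\ge2$, this segment contains a unique fixed point $x_\gamma$, and $x_\gamma\in\mathcal{R}(\phi^{\circ n})$. We call $\gamma$ \emph{regular} if $m_\gamma\ge2$ and $x_\gamma$ is not a vertex. Regularity is unaffected by rotating or repeating $\gamma$.

\begin{proposition}\label{prop:markov}
The map $\gamma\mapsto x_\gamma$ is a bijection from the regular closed paths of length $n$ onto the points of $\mathcal{R}(\phi^{\circ n})$ that lie on edge cycles. For regular $\gamma$,
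$$\deg_{x_\gamma}\phi^{\circ n}=m_\gamma\qquad\text{and}\qquad c_{x_\gamma}(\phi^{\circ n})=1+\varepsilon_\gamma.$$
Only finitely many primitive closed paths are not regular.
\end{proposition}

\begin{proof}
Each point of an edge cycle lies in a unique edge, so a point $x\in\mathcal{R}(\phi^{\circ n})$ of such a cycle follows a unique closed path $\gamma$ of length $n$. By Lemma \ref{lem:edge}, $m_\gamma=\deg_x\phi^{\circ n}\ge2$, and hence $x=x_\gamma$. This gives the bijection. The same lemma shows that the directions at $x$ in which $\phi^{\circ n}$ has slope at least $2$ are exactly the two along $e_0$. They are both fixed if $\varepsilon_\gamma=1$, and they are exchanged if $\varepsilon_\gamma=-1$.

If $m_\gamma=1$, then $e_{i+1}=\phi(e_i)$, so $e_0$ determines the path. If $x_\gamma$ is a vertex, then each $x_i:=\phi^{\circ i}(x_\gamma)$ is an endpoint of $e_i$, and $e_{i+1}$ is the edge of the arc $\phi(e_i)$ that contains its endpoint $x_{i+1}$. So the pair $(x_\gamma,e_0)$ determines the path. In both cases there are finitely many possibilities.
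\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}\label{sec:proof}

Consider the following four sets of cycles. In each case, $\ell$ denotes the length of the cycle in question.
\begin{itemize}
\item $\mathcal{A}$ is the set of attracting cycles.
\item $\mathcal{V}$ is the set of vertex cycles. We write $D$ for the local degree of $\phi^{\circ\ell}$ at a point of such a cycle.
\item $\mathcal{C}$ is the set of cycles of $\phi_*$, acting on the directions at points of vertex cycles, that contain a direction of slope at least $2$.
\item $\mathcal{I}$ is the set of non-regular primitive closed paths, up to rotation.
\end{itemize}
All four sets are finite, by Lemma \ref{lem:attracting}, \S\ref{sec:markov}, (T) and Proposition \ref{prop:markov} respectively.

Apply Proposition \ref{prop:index} to $\phi^{\circ n}$. A regular path $\gamma$ contributes $m_\gamma+\varepsilon_\gamma$ to the sum there. Therefore
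\begin{align*}
N_n={}&d^n-1-\trace A^n-\trace S^n+\sum_{\gamma\in\mathcal{I},\ \ell\mid n}\ell\big(m_\gamma^{n/\ell}+\varepsilon_\gamma^{n/\ell}\big)\\
&-\sum_{\mathcal{V},\ \ell\mid n}\ell\big(D^{n/\ell}-1\big)-\sum_{\mathcal{C},\ \ell\mid n}\ell+\sum_{\mathcal{A},\ \ell\mid n}\ell .
\end{align*}
Multiplying by $t^n/n$, summing over $n$ and exponentiating, we obtain
\begin{equation}\label{eq:zeta}
\zeta_\phi(K,t)=\frac{1-t}{1-dt}\cdot
\frac{\det(I-tA)\det(I-tS)}{\prod_{\gamma\in\mathcal{I}}(1-m_\gamma t^{\ell})(1-\varepsilon_\gamma t^{\ell})}\cdot
\prod_{\mathcal{V}}\frac{1-Dt^{\ell}}{1-t^{\ell}}\cdot
\frac{\prod_{\mathcal{C}}(1-t^{\ell})}{\prod_{\mathcal{A}}(1-t^{\ell})}.
\end{equation}
This has the required form. \qed

\section{Growth of the non-repelling cycles}\label{sec:growth}

We prove the first half of Theorem \ref{thm:perron} in \S\ref{sec:rate}. The converse is proved in \S\ref{sec:realize}, using the construction of \S\ref{sec:lift}.

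\subsection{The growth rate}\label{sec:rate}

Let $\phi$ be tame, over any $K$, and put
$$W_n:=\sum_{x\in\mathcal{R}(\phi^{\circ n})}\deg_x\phi^{\circ n}.$$
Proposition \ref{prop:index} can be rewritten as
$$M_n=2-a(\phi^{\circ n})+\sum_{x\in\mathcal{R}(\phi^{\circ n})}\big(\deg_x\phi^{\circ n}-1+c_x(\phi^{\circ n})\big).$$
Since also $M_n\ge a(\phi^{\circ n})$, we have $M_n\ge1$. The numbers $a(\phi^{\circ n})$ are bounded by Lemma \ref{lem:attracting}. Moreover $c_x\le\deg_x+1$, because the reduction at $x$ has at most that many fixed points. Thus $W_n/2-O(1)\le M_n\le2W_n+2$, and
\begin{equation}\label{eq:rate}
\lambda(\phi)=\max\Big\{1,\ \limsup_{n\to\infty}W_n^{1/n}\Big\}.
\end{equation}

Now let $K$ be of discrete type, and let $W_n'$ be the part of $W_n$ that comes from vertex cycles. The number of non-regular closed paths of length $n$ is bounded, and each of them satisfies $m_\gamma\le\max\{1,W_n'\}$. By Proposition \ref{prop:markov},
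$$W_n\le\trace A^n+W_n'=O(W_n+1).$$
Hence $\lambda(\phi)$ is the largest among $1$, the spectral radius of $A$, and the numbers $D^{1/\ell}$ attached to the vertex cycles. By the Perron-Frobenius theorem, the spectral radius of a non-negative integer matrix is either $0$ or a weak Perron number. So $\lambda(\phi)$ is a weak Perron number.

\subsection{Lifting piecewise affine maps}\label{sec:lift}

Fix a positive multiple $v$ of $-\log|\cdot|$ such that $v(K^\times)\supseteq\mathbb{Q}$. Let $\Lambda:=[0,\infty]\subset\Pb$, and for $x\in\mathbb{R}$ let $\xi_x\in\Lambda$ be the point at which $v(z)=x$. The components of $\Pb\setminus\Lambda$ are called \emph{side disks}.

Let $h:\mathbb{R}\to\mathbb{R}$ be continuous and piecewise affine, with breakpoints $x_1<\dots<x_r$ in $v(K^\times)$ and successive nonzero integer slopes $m_0,\dots,m_r$. Assume that $h(x)=m_0x$ for $x\le x_1$. Write $m_{i-1}-m_i=\eta_in_i$ with $\eta_i=\pm1$ and $n_i\ge1$, and choose $b_i\in K$ with $v(b_i)=x_i$. We call
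$$\psi(z):=z^{m_0}\prod_{i=1}^r\big(1-(b_i/z)^{n_i}\big)^{\eta_i}$$
a \emph{lift} of $h$. Products of this kind are the usual way to prescribe the action on a segment; compare \cite[\S5.2]{FRL1}.

\begin{lemma}\label{lem:lift}
Assume that $p=0$ or $p>\deg\psi$.
\begin{enumerate}
\item We have $\psi(\xi_x)=\xi_{h(x)}$. If $x\in v(K^\times)$ is not a breakpoint, the reduction of $\psi$ at $\xi_x$ is a monomial with exponent $h'(x)$.
\item Each side disk is mapped onto a disk with degree at most $2$. Degree $2$ occurs only for side disks attached at some $\xi_{x_i}$, and then the image is a side disk.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\xi_x$, the factor $1-(b_i/z)^{n_i}$ has valuation $\min\{0,n_i(x_i-x)\}$, so $\psi$ has valuation $h(x)$. For $x\in v(K^\times)$, the reduction of $\psi$ in rescaled coordinates is a constant multiple of $w^{h'(x)}$ if $x$ is not a breakpoint, and of $w^{m_{i-1}}(1-w^{-n_i})^{\eta_i}$ if $x=x_i$. These are nonconstant, and (1) follows by continuity.

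No side disk contains both a zero and a pole of $\psi$, so its image is a disk. The logarithmic derivative of the reduction at $x_i$ is
$$\frac{m_{i-1}w^{n_i}-m_i}{w(w^{n_i}-1)}.$$
The integers $m_{i-1},m_i,n_i$ are at most $\deg\psi$ in absolute value, hence nonzero in the residue field. So the critical points of the reduction other than $0$ and $\infty$ have multiplicity $2$, and they are neither zeros nor poles. This proves (2).
\end{proof}

\subsection{Realization}\label{sec:realize}

\begin{proof}[Proof of Theorem \ref{thm:perron}]
By \S\ref{sec:rate}, it remains to realize a given weak Perron number $\lambda$. For $\lambda=1$, take $z^2+c$ with $|c|>1$ and $p\neq2$; all its finite periodic points are repelling.

Let $\lambda>1$. Some power of $\lambda$ is a Perron number, and by Lind's theorem \cite[Theorem 1]{Lind} every Perron number is the spectral radius of a primitive non-negative integer matrix. Raising that matrix to a high power, we obtain $N\ge2$ and a $k\times k$ integer matrix $G=(G_{ij})$ with spectral radius $\lambda^N$ and with all $G_{ij}\ge4k+10$.

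Write $G_{ij}=m_{ij}+m_{ij}'$ with $m_{ij},m_{ij}'\ge2k+2$, in such a way that
$$|m_{ij}-m_{i,j-1}|\ge2\quad\text{and}\quad|m_{ij}'-m_{i,j-1}'|\ge2\qquad(2\le j\le k).$$
This is possible because, once $m_{i,j-1}$ is chosen, these conditions exclude at most six of the seven values $2k+2,\dots,2k+8$ for $m_{ij}$.

\smallskip
\emph{The interval map.}
Put $\sigma:=k+1$ and $I_i:=[\sigma+i-1,\sigma+i]$ for $1\le i\le k$. Let $h(x)=x$ for $x\le\sigma$. As $x$ runs through $I_i$, the value $h(x)$ moves as follows.
\begin{itemize}
\item It falls from $\sigma$ with slope $-1$, and returns to $\sigma$ with slope $1$.
\item It climbs through $I_1,\dots,I_k$ with slopes $m_{i1},\dots,m_{ik}$.
\item It descends through $I_k,\dots,I_1$ with slopes $-m'_{ik},\dots,-m'_{i1}$.
\end{itemize}
The last two stages occupy length $\sum_j(1/m_{ij}+1/m_{ij}')<1$, and the first stage fills the rest of $I_i$. For $x\ge\sigma+k$, let $h$ have slope $-1$.

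The breakpoints of $h$ are rational, and the slope jumps by at least $2$ at each of them. Also $h\le\sigma+k$ everywhere, and $h>0$ at the breakpoints. Every breakpoint is sent into $(-\infty,\sigma]$ by $h^{\circ2}$, so $\sigma$ is the only periodic one. The fixed points $x>\sigma$ of $h^{\circ n}$ therefore correspond bijectively to the closed sequences of $n$ climbing or descending branches. This gives
\begin{equation}\label{eq:traceG}
\sum_{x>\sigma,\ h^{\circ n}(x)=x}|(h^{\circ n})'(x)|=\trace G^n.
\end{equation}

\smallskip
\emph{The rational map.}
Let $\psi$ be a lift of $h$, and assume that $p=0$ or $p>\max\{N,\deg\psi\}$. This bound depends only on $\lambda$. Let $\omega$ be a primitive $N$-th root of unity, and put
$$\mu(z):=1+\omega(z-1),\qquad \phi:=\mu\circ\psi.$$
The map $\phi$ is tame. Let $D_0$ be the open unit disk. The disks $D_j:=\mu^{\circ j}(D_0)$, for $0\le j<N$, are distinct residue classes.

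Since all $n_i\ge2$ and all $x_i\ge\sigma$, we have $v(\psi(z)-z)\ge2\sigma>\sigma+k$ whenever $|z|\ge1$. So for $0<j<N$, the map $\psi$ is a bijection of $D_j$. It also fixes, with local degree $1$, each point of the arc
$$\Lambda_j:=\mu^{\circ j}\big([\xi_{\sigma+k},\infty]\big).$$
Thus $Y:=\Lambda\cup\Lambda_1\cup\dots\cup\Lambda_{N-1}$ is closed, connected and forward invariant under $\phi$. Furthermore
$$\phi^{\circ N}(\xi_x)=\xi_{h(x)}\qquad\text{and}\qquad\deg_{\xi_x}\phi^{\circ N}=\deg_{\xi_x}\psi.$$

\smallskip
\emph{Counting.}
The repelling cycles in $Y\cap\HH$ are the orbits of the points $\xi_x$ with $x\ge\sigma$ periodic under $h$, and their periods are $N$ times the periods under $h$. At $\xi_\sigma$ the reduction of $\psi$ is $w-1/w$, of degree $2$. By \eqref{eq:traceG}, these cycles contribute $N(\trace G^n+2^n)$ to $W_{Nn}$, and nothing to $W_n$ when $N\nmid n$.

A component $W$ of $\Pb\setminus Y$ lies in a side disk, so $\phi(W)$ is a disk, and it omits the point $\phi(\partial W)$ of $Y$. By Lemma \ref{lem:avoid}, there are only finitely many other repelling cycles in $\HH$. Along them the local degrees are at most $2$, by Lemma \ref{lem:lift}. If the degree at $y\notin Y$ is $2$, then $\psi(y)$ lies in a side disk attached at some $\xi_{h(x_i)}$, hence in $D_0$. The next $N-1$ points of the orbit then lie in $D_1,\dots,D_{N-1}$, where the degree is $1$. So these cycles contribute $O(2^{n/N})$ to $W_n$.

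Since $\lambda^N>2$, formula \eqref{eq:rate} gives $\lambda(\phi)=\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
The family defines a map $\phi\in\mathbb{L}(z)$ of degree $d$, which is tame because $p=0$. The fixed points of $\phi^{\circ n}$ are the Puiseux expansions of the branches of fixed points of $f_s^{\circ n}$. A convergent Puiseux series is bounded as $s\to0$ exactly when its absolute value in $\mathbb{L}$ is at most $1$. Hence $B_n=M_n$, and Theorems \ref{thm:rational} and \ref{thm:perron} apply.

In the construction above we may take $b_i=s^{x_i}$. After replacing $s$ by a power of $s$, the map $\phi$ becomes a family of the required kind. For $\lambda=1$ we take $z^2+1/s$.
\end{proof}

\section{Examples}\label{sec:example}

In this section, $p=0$ or $p>20$, and the field $K$ need not be of discrete type.

\subsection{A family of degree $20$}

Let $C\subset[0,1]$ be the Cantor set of points whose orbit under $x\mapsto\min\{5x,5-5x\}$ stays in $[0,1]$, and let $J:=(1/5,4/5)$. A \emph{gap of generation $n\ge0$} is one of the $2^n$ components of $[0,1]\setminus C$ that the $n$-th iterate maps onto $J$. For $b\in C$, let $r_n(b)$ be the number of gaps of generation $n$ to the right of $b$.

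For $b\in C\cap v(K^\times)$, consider
$$h_b(x):=\min\big\{5x,\ 5-5x,\ b+5|x-\tfrac12|\big\}.$$
Its breakpoints are $\frac14+\frac b{10}$, $\frac12$ and $\frac34-\frac b{10}$. A lift of $h_b$ is the degree $20$ map
$$\phi_b(z)=\frac{(z^{10}-\alpha_1)(z^{10}-\alpha_3)}{z^5(z^{10}-\alpha_2)},\qquad
v(\alpha_1)=\tfrac52+b,\quad v(\alpha_2)=5,\quad v(\alpha_3)=\tfrac{15}2-b.$$

\begin{proposition}\label{prop:family}
All critical points of $\phi_b$ lie in the Fatou set, and
$$\zeta_{\phi_b}(K,t)=\frac{1-10t}{1-20t}\Big(1-2\sum_{n\ge0}r_n(b)(5t)^{n+1}\Big).$$
\end{proposition}

\begin{proof}
Under $h_b$, every point outside $[0,1]$ tends to $-\infty$, and so do the two outer breakpoints. The middle breakpoint is sent to $b$ and then stays in $C$. No breakpoint ever returns to a breakpoint.

The point $\infty$ is a superattracting fixed point of $\phi_b$, and $\phi_b(0)=\infty$. By Lemma \ref{lem:lift}, the other critical points lie in side disks of degree $2$. Those attached at the outer breakpoints converge to $\infty$. Those attached at $\xi_{1/2}$ are mapped to side disks attached over $C$, and side disks over $C$ are mapped bijectively to one another. Hence all critical points lie in the Fatou set, and all repelling cycles in $\HH$ lie on $\Lambda$.

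When $p=0$ or $p>d$, every attracting cycle attracts a critical point \cite[Theorem 1.5]{BIJL}. A periodic side disk over $C$ returns to itself bijectively, so it contains no attracting periodic point. Thus $\infty$ is the only attracting cycle.

Let $P_n$ be the number of fixed points of $h_b^{\circ n}$. By Lemma \ref{lem:lift}, each of them contributes $5^n+\varepsilon$ to the sum in Proposition \ref{prop:index}, where $\varepsilon$ is the sign of the slope. These signs add up to $0$, because $h_b^{\circ n}(x)-x$ is negative near both ends of $\mathbb{R}$. Therefore
\begin{equation}\label{eq:family}
N_n=20^n-5^nP_n.
\end{equation}

Exactly $2^n$ of the fixed points of $h_b^{\circ n}$ lie in $C$, and the orbits of the others visit $J$. Each gap of generation $n$ to the right of $b$ has two preimages in $J$, and these are compactly contained in $J$. The gaps to the left of $b$ have none. So the first return map to $J$ has $2r_n(b)$ branches of return time $n+1$, each mapping affinely onto $J$. Its periodic orbits correspond to the cyclic words in these branches, whence
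\begin{equation}\label{eq:renewal}
\exp\Big(\sum_{n\ge1}P_n\frac{t^n}n\Big)=(1-2t)^{-1}\Big(1-2\sum_{n\ge0}r_n(b)t^{n+1}\Big)^{-1}.
\end{equation}
The formula follows from \eqref{eq:family} and \eqref{eq:renewal}.
\end{proof}

\begin{example}
Let $K=\mathbb{C}_p$ with $p>20$, normalize $v(p)=1/10$, and take $b=1/5$. Then $r_0=1$ and $r_n=2^{n-1}$ for $n\ge1$. For
$$\phi(z)=\frac{(z^{10}-p^{27})(z^{10}-p^{73})}{z^5(z^{10}-p^{50})}$$
we obtain
$$\zeta_\phi(\mathbb{C}_p,t)=\frac{1-20t+50t^2}{1-20t},\qquad M_n=1+(10+5\sqrt2)^n+(10-5\sqrt2)^n.$$
The numerator is neither a product of cyclotomic polynomials, as in \cite{HNW1}, nor a product of binomials, as in \cite{HNW2}.
\end{example}

\subsection{Proof of Theorem \ref{thm:real}}

Since $v(K^\times)=\mathbb{R}$, the map $\phi_b$ is defined for every $b\in C\setminus\{1\}$. For such $b$, the ratio $r_n(b)/2^n$ has a positive lower limit. So the equation $2\sum_n r_n(b)t^{n+1}=1$ has a unique root $t_b\in(0,1/2)$. This root is the radius of convergence of \eqref{eq:renewal}, and hence also of $\sum P_nt^n/n$, whose coefficients are non-negative. By \eqref{eq:family}, $\lambda(\phi_b)=5/t_b$.

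If $b<b'$ in $C\setminus\{1\}$, then $r_n(b)\ge r_n(b')$ for all $n$. The inequality is strict for some $n$, because a gap lies between $b$ and $b'$. Thus $t_b<t_{b'}$. We obtain uncountably many distinct growth rates, and hence uncountably many distinct zeta functions. There are only countably many algebraic numbers, and only countably many algebraic power series with rational coefficients. So for all but countably many $b$, both $\lambda(\phi_b)$ and $\zeta_{\phi_b}(K,t)$ are transcendental. \qed

\end{document}
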